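\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\avg}[1]{\big\langle #1\big\rangle_Q}
\newcommand{\Lh}{L_{hom}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\finish}{\hfill$\square$\medskip}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Homogenization of maximal monotone vector fields\\ via Fenchel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We give a short proof of the theorem of Ghoussoub, Moameni and Z\'arate S\'aiz on the periodic homogenization of multivalued maximal monotone vector fields, including the selfdual cell formula for the limit. The Lagrangian is obtained by repeated averaging with the conjugate, starting from an explicit non-convex function. A Hahn--Banach extension then solves the cell problem and shows at the same time that its value is selfdual. The homogenized equation follows by taking weak limits in Fenchel's inequality.

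\tableofcontents

\section{Introduction}

This paper concerns the limit, as $\e_n\to0$, of the solutions of
\begin{equation}\label{osc}
\left\{
\begin{array}{ll}
\tau_n(x)\in\beta\big(\frac{x}{\e_n},\nabla u_n(x)\big) & \text{a.e. in }\Omega,\\[2pt]
-\dv\tau_n=u_n^* & \text{in }W^{-1,q}(\Omega),\\[2pt]
u_n\in W^{1,p}_0(\Omega),\quad \tau_n\in L^q(\Omega;\R^N).
\end{array}
\right.
\end{equation}
Throughout, $\Omega\subset\R^N$ is a bounded domain, $1<p<\infty$ and $\frac1p+\frac1q=1$. The field $\beta(x,\cdot)$ is maximal monotone, possibly multivalued, and periodic in $x$ with respect to an open non-degenerate parallelogram $Q$.

If $\beta(x,\cdot)$ has a convex potential, then \eqref{osc} is a minimization problem, and the limit has a potential given by a cell formula. The general case was settled by $G$-convergence in \cite{CDD,CD}; see also \cite{DMV,FMT} for later proofs. To describe the limit, write $\avg{h}=\frac1{|Q|}\int_Qh\dx$, identify functions on $Q$ with their periodic extensions, and set
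\begin{align*}
W^{1,p}_\#&=\big\{\varphi\in W^{1,p}_{loc}(\R^N);\ \varphi\text{ is $Q$-periodic and }\avg{\varphi}=0\big\},\\
L^q_\#&=\big\{g\in L^q(Q;\R^N);\ \avg{g}=0\text{ and }\avg{g\cdot\nabla\varphi}=0\text{ for all }\varphi\in W^{1,p}_\#\big\}.
\end{align*}
The homogenized field is then
\begin{equation}\label{betahom}
\beta_{hom}(a)=\big\{b\in\R^N;\ b+g(x)\in\beta(x,a+\nabla\varphi(x))\text{ a.e., for some }\varphi\in W^{1,p}_\#,\ g\in L^q_\#\big\}.
\end{equation}

Ghoussoub, Moameni and Z\'arate S\'aiz \cite{GMZ} showed that $\beta_{hom}$ is also given by a minimization, once potentials are replaced by \emph{selfdual Lagrangians}. These are the functions $L:\R^N\times\R^N\to\R\cup\{+\infty\}$ with $L^*(b,a)=L(a,b)$ for all $a,b$, where $L^*$ is the Fenchel--Legendre conjugate in both variables. The vector field of such a function is
\[
\bar\partial L(a)=\{b\in\R^N;\ L(a,b)=a\cdot b\}.
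\]
In what follows, measurability refers to Lebesgue sets in $x$ and Borel sets in the other variables.

\begin{defn}\rm
A map $\beta$ from $\R^N\times\R^N$ to the closed subsets of $\R^N$ belongs to the class $M_p(Q)$ if it is measurable and $Q$-periodic in $x$, and if there are $\delta\in(0,1]$ and a non-negative $m\in L^1(Q)$ such that, for a.e.\ $x$, the map $\beta(x,\cdot)$ is maximal monotone and
\begin{equation}\label{coer}
a\cdot b\ge\delta(|a|^p+|b|^q)-m(x)\qquad\text{whenever }b\in\beta(x,a).
\end{equation}
\end{defn}

\begin{defn}\rm
A \emph{Lagrangian for $\beta$} is a measurable function $L(x,a,b)$, $Q$-periodic in $x$, such that $L(x,\cdot,\cdot)$ is selfdual and $\bar\partial L(x,\cdot)=\beta(x,\cdot)$ for a.e.\ $x$. It is \emph{admissible} if, for some $C>0$ and $h\in L^1(Q)$,
\begin{equation}\label{growth}
L(x,a,b)\le C(|a|^p+|b|^q)+h(x).
\end{equation}
\end{defn}
Conjugating \eqref{growth} gives $L(x,a,b)\ge C_0(|a|^p+|b|^q)-h(x)$ with $C_0>0$, so the admissible Lagrangians are those used in \cite{GMZ}. We shall prove the main theorem of that paper \cite[Theorem 1.2]{GMZ} in the following form.

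\begin{thm}\label{main}
Let $\beta\in M_p(Q)$.
\begin{enumerate}
\item[(1)] There exists an admissible Lagrangian for $\beta$.
\item[(2)] For every admissible Lagrangian $L$, the minimum
\begin{equation}\label{cell}
\Lh(a,b):=\min_{\varphi\in W^{1,p}_\#,\ g\in L^q_\#}\ \frac1{|Q|}\int_QL\big(x,a+\nabla\varphi(x),b+g(x)\big)\dx
\end{equation}
is attained, $\Lh$ is a selfdual Lagrangian, and $\bar\partial\Lh=\beta_{hom}$.
\item[(3)] Let $\e_n\to0$, let $u_n^*\to u^*$ strongly in $W^{-1,q}(\Omega)$, and let $(u_n,\tau_n)$ solve \eqref{osc}. Then a subsequence of $(u_n,\tau_n)$ converges weakly in $W^{1,p}_0(\Omega)\times L^q(\Omega;\R^N)$, and the limit $(u,\tau)$ of any such subsequence satisfies
\begin{equation}\label{lim}
\tau(x)\in\bar\partial\Lh(\nabla u(x))\quad\text{a.e. in }\Omega,\qquad-\dv\tau=u^*.
\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}\rm
The hypothesis in \cite{GMZ} is $a\cdot b\ge\max\{\frac{c_1}p|a|^p-m_1,\frac{c_2}q|b|^q-m_2\}$, and averaging the two bounds gives \eqref{coer}. The constants $c_1,c_2$ have to be understood as positive, since $c_1=c_2=0$ would allow $\beta\equiv0$, for which there is no compactness. The condition $\avg g=0$ is absent from the first definition of $L^q_\#$ in \cite{GMZ}, but is used in Section 3.3 there. Without it, $\Lh$ would not depend on $b$.
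\end{remark}

The proof in \cite{GMZ} goes through the $\Gamma$-convergence of integral functionals. Visintin \cite{V} combined Fitzpatrick's representation of monotone graphs \cite{F} with two-scale convergence. Lussardi, Marini and Veneroni \cite{LMV} gave a short convergence proof, valid for random fields, by the oscillating test functions and the div-curl lemma of Murat and Tartar \cite{M,T}. Theirs is the work closest to ours. It assumes that the representative function is coercive, and it takes the maximality of the homogenized field from \cite{V}.

The shortest proof of the whole of Theorem \ref{main} that we can assemble from these papers has four steps:
\begin{enumerate}
\item[(a)] Form the Fitzpatrick function of $\beta$ and its kernel average with its conjugate, then compute the conjugate and the growth of the result \cite{BW,G}, \cite[Proposition 3.1]{GMZ}.
\item[(b)] Compute the conjugate of $\Lh$ \cite[Proposition 3.4]{GMZ}, and solve \eqref{cell} by the direct method.
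\item[(c)] Show that $\beta_{hom}$ is maximal monotone, by \cite{BS} or \cite{V}.
\item[(d)] Pass to the limit in the monotonicity inequality, and conclude by maximality \cite{LMV}.
\end{enumerate}
We replace (a) by a decreasing sequence, whose analysis needs only Young's inequality and the definition of the conjugate. The two tasks in (b) become one, because the Hahn--Banach extension that proves selfduality is itself the minimizer. Step (c) disappears: in (d) we use Fenchel's inequality in place of monotonicity, and its limit is already \eqref{lim}. Only textbook results are quoted.

Several ingredients are borrowed. Averaging iterations for convex functions go back to Asplund \cite{As} and to Atteia and Ra\"{\i}ssouli \cite{AR}. The one we use was studied by Burachik, Mart\'{\i}nez-Legaz, Rezaie and Th\'era \cite[Section 2.3]{BMRT}, who start it from a convex representative of the operator. What appears to be new is the starting function \eqref{seed}, which is read directly from the graph of $\beta$. Our treatment of \eqref{cell} adapts the usual proof of Fenchel--Rockafellar duality. The idea that selfduality turns test sequences into lower bounds occurs, for functionals on Sobolev spaces, in \cite[Proposition 4.1]{GMZ}. We apply it pointwise, so that only affine test functions have to be corrected.

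Section 2 contains the notation and the averaging lemma. Parts (1) and (2) of the theorem are proved in Section 3, and part (3) in Section 4. The appendix states the standard results that we quote. It also shows, as a complement, that part (2) remains true without the bound \eqref{growth}.

\section{Preliminaries on conjugation in phase space}

Let $P=\R^N\times\R^N$. For $z=(a,b)$ and $w=(a',b')$ in $P$, and for $f:P\to\R\cup\{+\infty\}$, put
\[
\pi(z)=a\cdot b,\qquad[z,w]=a\cdot b'+a'\cdot b,\qquad H(z)=|a|^p+|b|^q,\qquad f^\sharp(z)=\sup_{w\in P}\big\{[z,w]-f(w)\big\}.
\]
Note that $|\pi|\le H$, and that $f$ is selfdual exactly when $f^\sharp=f$. A conjugate is always convex, so it is continuous if it is real-valued. By definition,
\begin{equation}\label{fen}
f^\sharp\le f\quad\Longleftrightarrow\quad[z,w]\le f(z)+f(w)\ \text{ for all }z,w\in P.
\end{equation}
In that case $f\ge\pi$, as one sees by taking $w=z$. Since $\pi(z-w)=\pi(z)+\pi(w)-[z,w]$, a set $G\subset P$ is monotone if and only if
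\begin{equation}\label{mon}
[z,w]\le\pi(z)+\pi(w)\quad\text{for all }z,w\in G.
\end{equation}
In particular, the set $\{f=\pi\}$ is monotone whenever $f^\sharp\le f$.

The following is the real-valued case of the iteration in \cite{BMRT}. It requires no convexity.

\begin{lem}\label{iter}
Let $f_0:P\to\R$ satisfy $f_0^\sharp\le f_0$, and define $f_{k+1}=\frac12(f_k+f_k^\sharp)$. Then all $f_k$ and $f_k^\sharp$ are real-valued, and $f_k$ decreases to a selfdual Lagrangian $L$ with $\pi\le L\le f_0$.
\end{lem}

\noindent\textbf{Proof.} Suppose that $f_k$ is real-valued and $f_k^\sharp\le f_k$. As $f_k^\sharp\ge-f_k(0)$, both $f_k^\sharp$ and $f_{k+1}$ are real-valued, and $f_{k+1}\le f_k$. Averaging the Fenchel inequalities
\[
[z,w]\le f_k(z)+f_k^\sharp(w),\qquad[z,w]\le f_k^\sharp(z)+f_k(w),
\]
we get $f_{k+1}^\sharp\le f_{k+1}$ from \eqref{fen}. By induction, the sequence is non-increasing and bounded below by $\pi$. Let $L$ be its limit. Since two suprema commute, $f_k^\sharp$ increases to $L^\sharp$. Hence
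\[
L^\sharp=\lim_kf_k^\sharp=\lim_k\,(2f_{k+1}-f_k)=L.
\]
\finish

\section{Selfdual Lagrangians for the periodic and the homogenized fields}

\subsection{Construction of an admissible Lagrangian}

\begin{pro}\label{exist}
Every $\beta\in M_p(Q)$ has an admissible Lagrangian.
\end{pro}

\noindent\textbf{Proof.} We ignore the null set of points $x$ where the hypotheses fail; there one may take $L=\frac1p|a|^p+\frac1q|b|^q$. By Young's inequality there is $K\ge1$ such that
\[
[z,w]\le KH(z)+\delta H(w)\quad\text{for all }z,w\in P.
\]
Let $G(x)\subset P$ be the graph of $\beta(x,\cdot)$, and define
\begin{equation}\label{seed}
f_0(x,z)=\begin{cases}\pi(z)&\text{if }z\in G(x),\\ KH(z)+m(x)&\text{if }z\notin G(x).\end{cases}
\end{equation}
Fix $x$ and drop it from the notation. By \eqref{coer}, we have $\delta H-m\le f_0\le KH+m$ on all of $P$. We claim that $[z,w]\le f_0(z)+f_0(w)$. If both points lie in $G$, this is \eqref{mon}. If one of them, say $z$, does not, then
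\[
[z,w]\le\big(KH(z)+m\big)+\big(\delta H(w)-m\big)\le f_0(z)+f_0(w).
\]
Lemma \ref{iter} now gives a selfdual $L$ with $\pi\le L\le f_0\le KH+m$. The monotone set $\{L=\pi\}$ contains $G$, so it equals $G$ by maximality. That is, $\bar\partial L=\beta$.

The construction preserves periodicity in $x$, and it remains to check measurability. By Lemma \ref{meas}(i), $f_0$ is measurable. If $f_k$ is measurable, then for fixed $z\in P$ and $t\in\R$ the set $\{x;\ f_k^\sharp(x,z)>t\}$ is the projection of $\{(x,w);\ [z,w]-f_k(x,w)>t\}$, and is measurable by Lemma \ref{meas}(ii). Being also continuous in $z$, the function $f_k^\sharp$ is jointly measurable. Thus all the $f_k$ are measurable, and so is their limit $L$.
\finish

\begin{remark}\rm
It matters that $f_0$ and its conjugate are finite. For $\beta(a)=a$, the Fitzpatrick function is $F=\frac14|a+b|^2$, and $F^\sharp=+\infty$ off the diagonal. The iteration started at $F$ reaches $F^\sharp$ in one step and stays there, although $F^\sharp$ is not selfdual.
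\end{remark}

\subsection{Selfduality of the cell formula}

Let $X=L^p(Q;\R^N)\times L^q(Q;\R^N)$. Every continuous linear form on $X$ can be written as $W\mapsto\avg{[Y,W]}$ with $Y\in X$. We regard $P$ as the space of constant fields in $X$, and write
\[
V=\big\{(\nabla\varphi,g);\ \varphi\in W^{1,p}_\#,\ g\in L^q_\#\big\},\qquad\Lh(z)=\inf_{Y\in V}\avg{L(\cdot,z+Y)}.
\]

\begin{pro}\label{dual}
If $L$ is an admissible Lagrangian for $\beta$, then this infimum is attained, $\Lh$ is real-valued and selfdual, and $\bar\partial\Lh=\beta_{hom}$.
\end{pro}

The proof uses two properties of $V$.

\begin{lem}\label{orth}
(i) For $z,w\in P$ and $Y,Y'\in V$, one has $\avg{[z+Y,w+Y']}=[z,w]$. In particular, $\avg{\pi(z+Y)}=\pi(z)$.

(ii) If $Y\in X$ and $\avg{[Y,W]}=0$ for all $W\in P+V$, then $Y\in V$.
\end{lem}

\noindent\textbf{Proof.} Part (i) holds because $\nabla\varphi$, $g$ and $\nabla\varphi\cdot g$ have mean zero. For (ii), write $Y=(A,B)$. Taking $W=(a+\nabla\varphi,0)$ shows that $B\in L^q_\#$. Taking $W=(0,b+g)$ shows that $A$ is orthogonal to $\R^N+L^q_\#$, which is the annihilator of the space $\nabla W^{1,p}_\#$. This space is closed in $L^p(Q;\R^N)$ by the Poincar\'e--Wirtinger inequality, so it contains $A$.
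\finish

\noindent\textbf{Proof of Proposition \ref{dual}.} Since $\pi\le L\le CH+h$, Lemma \ref{orth}(i) gives $\pi\le\Lh\le CH+\avg h$. For $Y,Y'\in V$, it also gives, together with \eqref{fen},
\[
[z,w]=\avg{[z+Y,w+Y']}\le\avg{L(\cdot,z+Y)}+\avg{L(\cdot,w+Y')}.
\]
Taking the infimum over $Y$ and $Y'$, we obtain $\Lh^\sharp\le\Lh$. In particular $\Lh^\sharp$ is real-valued.

Now fix $z\in P$, and consider the convex function $\Phi:X\to\R$ defined by
\[
\Phi(W)=\avg{L(\cdot,W)-[z,W]}+\Lh^\sharp(z).
\]
It is non-negative on $P+V$, because $\Phi(w+Y')\ge\Lh(w)-[z,w]+\Lh^\sharp(z)\ge0$. By the Hahn--Banach theorem (Lemma \ref{hb}), some linear form $\ell\le\Phi$ on $X$ vanishes on $P+V$. This form is continuous, since $\Phi$ is bounded above on the unit ball by \eqref{growth}. Hence $\ell(W)=\avg{[Y,W]}$ for some $Y\in X$, and $Y\in V$ by Lemma \ref{orth}(ii). The inequality $\ell\le\Phi$ reads
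\begin{equation}\label{sep}
\avg{[z+Y,W]-L(\cdot,W)}\le\Lh^\sharp(z)\quad\text{for all }W\in X.
\end{equation}
Let $(w_j)$ be dense in $P$, and let $W_k(x)$ be the first of the points $w_1,\dots,w_k$ at which $[z+Y(x),w_j]-L(x,w_j)$ is largest. Then $W_k\in X$. For $W=W_k$, the integrand in \eqref{sep} is integrable and increases with $k$ to $L^\sharp(x,z+Y(x))=L(x,z+Y(x))$. By monotone convergence,
\[
\Lh(z)\le\avg{L(\cdot,z+Y)}\le\Lh^\sharp(z)\le\Lh(z).
\]
Thus $Y$ is a minimizer and $\Lh$ is selfdual.

Finally, Lemma \ref{orth}(i) gives
\begin{equation}\label{gap}
\Lh(z)-\pi(z)=\min_{Y\in V}\avg{L(\cdot,z+Y)-\pi(z+Y)}.
\end{equation}
The integrand is non-negative, and it vanishes exactly where $z+Y(x)$ lies in the graph of $\beta(x,\cdot)$. Comparing with \eqref{betahom}, we get $\bar\partial\Lh=\beta_{hom}$.
\finish

\section{Passing to the limit in Fenchel's inequality}

Part (3) of Theorem \ref{main} will follow from Proposition \ref{dual} and the simplest case of the div-curl lemma \cite{M,T}.

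\begin{lem}\label{divcurl}
Assume that $v_n\rightharpoonup v$ in $W^{1,p}(\Omega)$, that $\sigma_n\rightharpoonup\sigma$ in $L^q(\Omega;\R^N)$, and that $\dv\sigma_n\to\dv\sigma$ strongly in $W^{-1,q}(\Omega)$. Then $\nabla v_n\cdot\sigma_n\to\nabla v\cdot\sigma$ in $\mathcal D'(\Omega)$.
\end{lem}

\noindent\textbf{Proof.} For $\psi\in C_c^\infty(\Omega)$,
\[
\int_\Omega\psi\,\nabla v_n\cdot\sigma_n\dx=-\langle\dv\sigma_n,\psi v_n\rangle-\int_\Omega v_n\,\sigma_n\cdot\nabla\psi\dx.
\]
We have $\psi v_n\rightharpoonup\psi v$ in $W^{1,p}_0(\Omega)$, and $v_n\to v$ in $L^p_{loc}(\Omega)$ by Rellich's theorem. So the right side converges to the same expression for $(v,\sigma)$.
\finish

\noindent\textbf{Proof of Theorem \ref{main}.} Parts (1) and (2) are Propositions \ref{exist} and \ref{dual}. For (3), set $Z_n=(\nabla u_n,\tau_n)$. By \eqref{coer}, \eqref{osc}, Poincar\'e's inequality and Lemma \ref{per}(i),
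\[
\delta\int_\Omega H(Z_n)\dx\le\langle u_n^*,u_n\rangle+\int_\Omega m\Big(\frac x{\e_n}\Big)\dx\le C'\big(\|\nabla u_n\|_{L^p}+1\big),
\]
with $C'$ independent of $n$. Hence $(u_n,\tau_n)$ is bounded in $W^{1,p}_0(\Omega)\times L^q(\Omega;\R^N)$. Pass to any weakly convergent subsequence, call its limit $(u,\tau)$, and put $Z=(\nabla u,\tau)$. Then $-\dv\tau=u^*$.

Fix $w=(a,b)\in P$, let $Y=(\nabla\varphi,g)$ be a minimizer for $\Lh(w)$, and define
\[
v_n(x)=a\cdot x+\e_n\varphi\Big(\frac x{\e_n}\Big),\qquad\sigma_n(x)=b+g\Big(\frac x{\e_n}\Big).
\]
By Lemma \ref{per}, $v_n\rightharpoonup a\cdot x$ in $W^{1,p}(\Omega)$, $\sigma_n\rightharpoonup b$ in $L^q(\Omega;\R^N)$, and $\dv\sigma_n=0$. The inclusion in \eqref{osc} says that $L(\frac x{\e_n},Z_n)=\pi(Z_n)$ a.e. Therefore Fenchel's inequality \eqref{fen}, for $L(\frac x{\e_n},\cdot)$ at the points $Z_n(x)$ and $(\nabla v_n(x),\sigma_n(x))$, becomes
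\[
\nabla u_n\cdot\sigma_n+\nabla v_n\cdot\tau_n-\nabla u_n\cdot\tau_n\le L\Big(\frac x{\e_n},w+Y\Big(\frac x{\e_n}\Big)\Big)\quad\text{a.e. in }\Omega.
\]
Lemma \ref{divcurl} applies to each of the three products on the left. By Lemma \ref{per}(i), the right side converges weakly in $L^1(\Omega)$ to $\avg{L(\cdot,w+Y)}=\Lh(w)$. It follows that
\[
[Z(x),w]-\Lh(w)\le\pi(Z(x))\quad\text{for a.e. }x\in\Omega.
\]
Outside a single null set, this holds for all $w$ in a countable dense subset of $P$, and then for all $w\in P$ by continuity of $\Lh$. The supremum over $w$ gives $\Lh^\sharp(Z(x))\le\pi(Z(x))$. Since $\Lh^\sharp=\Lh\ge\pi$, we conclude that $\Lh(\nabla u,\tau)=\nabla u\cdot\tau$ a.e., which is \eqref{lim}.
\finish

\section{Appendix}

\subsection{Standard results}

\begin{lem}\label{meas}
{\rm\cite[Chapter III]{CV}} (i) A measurable map from a measurable space to the closed subsets of $\R^N$ has a measurable graph.

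(ii) If $S\subset\R^N\times P$ is measurable for the product of the Lebesgue and Borel $\sigma$-fields, then its projection on $\R^N$ is Lebesgue measurable.
\end{lem}

\begin{lem}\label{hb}
{\rm\cite[Theorem III.5]{RS}} Let $\Phi$ be a real-valued convex function on a real vector space. A linear form that is defined on a subspace and dominated there by $\Phi$ extends to a linear form dominated by $\Phi$ on the whole space.
\end{lem}

\begin{lem}\label{per}
(i) If $h\in L^r(Q)$ with $1\le r<\infty$, then $h(\cdot/\e)\rightharpoonup\avg h$ weakly in $L^r(\Omega)$ as $\e\to0$.

(ii) If $g\in L^q_\#$, then $\dv g=0$ in $\mathcal D'(\R^N)$.
\end{lem}
For (i), see \cite[Chapter 2]{CiD}. For (ii), let $\psi\in C_c^\infty(\R^N)$ and let $\Psi$ be the sum of its translates by the period lattice. Then $\Psi-\avg\Psi\in W^{1,p}_\#$, so $\int_{\R^N}g\cdot\nabla\psi\dx=\int_Qg\cdot\nabla\Psi\dx=0$.

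\subsection{Lagrangians without growth conditions}

The proofs in \cite{GMZ} assume \eqref{growth}, but the statement of the main theorem there does not repeat this assumption. The following complement shows that the theorem holds for any choice of Lagrangian. It is not used above.

\begin{pro}
Theorem \ref{main} holds for every Lagrangian $L$ for $\beta\in M_p(Q)$, admissible or not, provided $\Lh$ is allowed the value $+\infty$.
\end{pro}

\noindent\textbf{Proof.} It suffices to prove attainment and selfduality. Indeed, \eqref{gap} then gives $\bar\partial\Lh=\beta_{hom}$, so that part (3) does not depend on $L$.

Fix $x$, and let $F(z)=\sup_{w\in G(x)}\{[z,w]-\pi(w)\}$ be the Fitzpatrick function. It is convex, and $F\ge\pi$ by maximality. Since $L=f_0=\pi$ on $G(x)$, we have $F\le L^\sharp=L$ and $F\le f_0^\sharp\le KH+m$. Hence, for all $z,w\in P$,
\[
L(z)\ge2F\Big(\frac{z+w}2\Big)-F(w)\ge\tfrac12\pi(z)+\tfrac12[z,w]-\big(K+\tfrac12\big)H(w)-m.
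\]
Maximizing over $w$ gives $L\ge\frac12\pi+\delta'H-m$, where $\delta'>0$ depends only on $K$ and $p$. The functional $I(W)=\avg{L(\cdot,W)}$ therefore satisfies
\begin{equation}\label{hidden}
I(W+Y)\ge\delta'\avg{H(W+Y)}+\tfrac12\avg{\pi(W)+[W,Y]}-\avg m\qquad(W\in X,\ Y\in V).
\end{equation}

By maximality, $G(x)$ contains either $0$ or a point where $\pi<0$. A measurable subset of $Q\times P$ with non-empty sections has a measurable selection \cite[Theorem III.22]{CV}, so there is a measurable $W_0$ with $W_0(x)\in G(x)$ and $\pi(W_0(x))\le0$ a.e. By \eqref{coer}, $W_0\in X$, and $I(W_0)$ is finite. Rockafellar's interchange theorem \cite[Theorem 14.60]{RW} states that $\inf_{W\in X}\avg{f(\cdot,W)}=\avg{\inf_wf(\cdot,w)}$ whenever $f$ is measurable, lower semicontinuous in $w$, and the left side is not $+\infty$. It gives $I^\sharp=I$, where conjugation on $X$ refers to the pairing $\avg{[\cdot,\cdot]}$. In particular, $I$ is weakly lower semicontinuous.

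Put $J(W)=\inf_{Y\in V}I(W+Y)$. By \eqref{hidden}, $Y$ stays bounded if $W$ stays bounded and $I(W+Y)$ stays bounded above. Since $V$ is a closed subspace of a reflexive space, the infimum is attained, and $J$ is proper, convex and lower semicontinuous. Its conjugate equals $I^\sharp=I$ on the annihilator of $V$, and $+\infty$ elsewhere. By Lemma \ref{orth}, this annihilator is the closed subspace $P+V$. Hence, for $z\in P$,
\[
\Lh(z)=J(z)=J^{\sharp\sharp}(z)=\sup_{w\in P,\ Y\in V}\big\{[z,w]-I(w+Y)\big\}=\Lh^\sharp(z).
\]
\finish

\end{document}
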